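\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Def}[The]{Definition}
\newtheorem{Question}[The]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Id}{\operatorname{Id}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Divisorial Hyperbolicity with and without Growth Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Marouani and Popovici proved that an $n$-dimensional balanced hyperbolic compact complex manifold $X$ receives no non-degenerate holomorphic map from $\C^{n-1}$ that obeys two growth conditions. In the first part of this paper we remove both conditions when $X$ is K\"ahler, or in Fujiki's class $\mathcal C$, provided that $\pi_1(X)$ has a linear representation whose image is not virtually solvable, or that the core of $X$ has dimension at most $2$. This covers every balanced hyperbolic K\"ahler threefold that is not of general type. When $\pi_1(X)$ is linear, each entire curve in $X$ even lies in a subvariety of codimension at least $2$. In the second part we find the exact growth threshold on arbitrary balanced hyperbolic manifolds. It is given by an integral test, and we show by means of Fatou--Bieberbach maps that every growth rate passing the test occurs.}

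\section{Introduction}\label{section:intro}

This paper is about the growth conditions in the definition of divisorial hyperbolicity. We show that they can be discarded on large classes of K\"ahler manifolds, and we determine how far they can be relaxed on general compact complex manifolds.

Let $(X,\omega)$ be a compact connected Hermitian manifold with $\dim_\C X=n\geq2$. We write $\pi_X:\widetilde X\to X$ for its universal cover, $\widetilde\omega=\pi_X^\star\omega$, $\omega_k=\omega^k/k!$ and $d^c=i(\bar\partial-\partial)$. A holomorphic map is called {\it non-degenerate} if its differential is injective at some point. The following two notions are due to Marouani and Popovici [MP22].

\vspace{1ex}

(a)\, A form on $X$ is $\widetilde d$(bounded) if its lift to $\widetilde X$ has an $\widetilde\omega$-bounded $d$-potential. The manifold $X$ is {\bf balanced hyperbolic} if $\omega$ can be chosen so that $\omega^{n-1}$ is $\widetilde d$(bounded). This extends Gromov's K\"ahler hyperbolicity [Gro91].

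\vspace{1ex}

(b)\, Let $B_r$ and $S_r$ be the ball and the sphere of radius $r$ about $0$ in $\C^p$, and let $\tau(z)=|z|^2$. For a non-degenerate holomorphic map $f:\C^p\to X$, put
$$V_f(r):=\int_{B_r}f^\star\omega_p,\qquad E_f(r):=\int_{S_r}d^c\tau\wedge f^\star\omega_{p-1}.$$
(In [MP22], $E_f(r)$ is written $\int_{S_r}|d\tau|_{f^\star\omega}\,d\sigma_{\omega,f,r}$; see the proof of Lemma 2.5 there.) The map $f$ has {\it subexponential growth} if

\vspace{1ex}

(i)\, $E_f(r)\leq C_1\,r\,V_f(r)$ for some constant $C_1$ and all large $r$, and

(ii)\, $\limsup_{b\to+\infty}\big(b/C-\log\int_0^bV_f(t)\,dt\big)=+\infty$ for every $C>0$.

\vspace{1ex}

\noindent The manifold $X$ is {\bf divisorially hyperbolic} if no such map exists for $p=n-1$.

\vspace{1ex}

The main theorem of [MP22] (Theorem 2.8) says that balanced hyperbolicity implies divisorial hyperbolicity. It has since been extended to strongly Gauduchon and weakly $p$-K\"ahler hyperbolic manifolds by Ma [Ma24], to Gauduchon hyperbolic and to non-compact manifolds by Marouani [Mar23], [Mar26], and to maps from $\C^n$ by Khelifati [Khe26]. Kasuya and Popovici [KP23] treated maps from $\C^p$ tangent to a subbundle. They also replaced (i) and (ii) by a weaker growth condition, under which the balls $B_r$ give rise to an Ahlfors current. For $p\geq2$, all these results restrict the growth of $f$.

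\vspace{2ex}

{\bf (I)}\, We say that $X$ is {\bf $(n-1)$-Brody hyperbolic} if there is no non-degenerate holomorphic map $\C^{n-1}\to X$ at all. Balanced hyperbolicity does not imply this property in general, as the quotients of $SL(2,\C)$ studied in [MP22] show. Our main result is that the situation changes in Fujiki's class $\mathcal C$, the class of manifolds bimeromorphic to compact K\"ahler ones. The word ``Zariski'' refers to closed analytic subsets, and Campana's core $C(X)$ is recalled in \S\ref{subsection:inputs}.

\begin{The}\label{The:main} Let $X$ be a {\bf balanced hyperbolic} manifold of dimension $n$ in the {\bf class $\mathcal C$}.

\vspace{1ex}

$(1)$\, Every non-degenerate holomorphic map $\C^{n-1}\to X$ has Zariski dense image.

\vspace{1ex}

$(2)$\, Suppose that at least one of the following holds:

\vspace{1ex}

\hspace{3ex}{\rm(A)}\, some representation $\pi_1(X)\to GL_N(\C)$ has an image that is not virtually solvable;

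\hspace{3ex}{\rm(B)}\, $\dim_\C C(X)\leq2$.

\vspace{1ex}

\noindent Then $X$ contains no Zariski dense entire curve, and $X$ is {\bf $(n-1)$-Brody hyperbolic}.
\end{The}

The group $\pi_1(X)$ is automatically non-amenable here (Proposition \ref{Prop:gap}). By the Tits alternative, (A) only asks that one linear representation detect this. Hypothesis (B) places no restriction on $\pi_1(X)$, and it gives

\begin{Cor}\label{Cor:threefolds} Every balanced hyperbolic {\bf K\"ahler threefold} that is not of general type is {\bf $2$-Brody hyperbolic}.
\end{Cor}

When the whole fundamental group is linear, we can control all holomorphic maps from affine spaces, whatever their rank.

\begin{The}\label{The:linear} Let $X$ be a balanced hyperbolic manifold of dimension $n$ in the class $\mathcal C$ such that $\pi_1(X)$ embeds into some $GL_N(\C)$. Then the image of every holomorphic map $\C^k\to X$, $k\geq1$, lies in an analytic subset of {\bf dimension at most $n-2$}. This bound is optimal.
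\end{The}

These statements cannot be reached by estimating the pulled-back metric on $\C^{n-1}$ alone, even when that metric is K\"ahler (Remark \ref{Rem:intrinsic}). We estimate instead on two other manifolds: a resolution of the Zariski closure of the image, and the family of fibres of the core along an entire curve. Their fundamental groups are shown to have amenable image in $\pi_1(X)$, and this lets the bounded potential descend to them.

The control of these groups rests on deep theorems of Campana [Cam04], Yamanoi [Yam10] and Campana--Claudon--Eyssidieux [CCE15], and on Campana's abelianity conjecture. The latter is proved in dimension at most $3$ in [CC14] and in all dimensions in the recent preprint [OAI26]. This preprint is needed only for Theorem \ref{The:main} with $n\geq4$.

The closest earlier results concern hyperbolic classes of degree $2$. Bei, Diverio, Eyssidieux and Trapani [BDET24] proved that entire curves in weakly K\"ahler hyperbolic manifolds are algebraically degenerate. Bei, Diverio and Trapani [BDT25] pointed out that the abelianity conjecture should keep special manifolds from being K\"ahler topologically hyperbolic. That amenability kills hyperbolic classes is classical; see [Gro91] and [BK08].

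\vspace{2ex}

{\bf (II)}\, Outside the class $\mathcal C$ some growth condition is necessary. We find the best one that can be imposed on $E_f$.

\begin{The}\label{The:threshold} $(1)$\, Let $X$ be {\bf any balanced hyperbolic} manifold of dimension $n$. There is a constant $K$ such that every non-degenerate holomorphic map $f:\C^{n-1}\to X$ satisfies
\begin{equation}\label{eqn:hardy}V_f(r)\int_r^{+\infty}\frac{t\,dt}{E_f(t)}\leq2K^2,\qquad r>0.\end{equation}

$(2)$\, For every $n\geq3$ there is a balanced hyperbolic manifold $X_n$ of dimension $n$ such that, for every non-decreasing function $\psi:[0,+\infty)\to[1,+\infty)$,
$$\begin{array}{c}\mbox{some non-degenerate holomorphic }f:\C^{n-1}\to X_n\\ \mbox{satisfies }E_f(r)=O\big(r^2\psi(\log r)\big)\end{array}\quad\Longleftrightarrow\quad\int_0^{+\infty}\frac{ds}{\psi(s)}<+\infty.$$
When the integral converges, $f$ can be chosen to be an immersion with $V_f$ {\bf bounded}.
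\end{The}

Part (1) contains the theorem of [MP22]. It comes from the same length--area method as [MP22] and [KP23], and the new point is that it is exact. For example, no balanced hyperbolic manifold allows $E_f(r)=O(r^2\log r\,\log\log r)$, whereas $E_f(r)=O(r^2\log r\,(\log\log r)^{1+\varepsilon})$ occurs in $X_n$ for every $\varepsilon>0$. Also, (i) cannot be omitted from the theorem of [MP22] even if (ii) is strengthened to finiteness of the total volume. Slow growth conditions appear in a related way in the Casorati--Weierstrass theorems of Sibony and Wong [SW81]. An earlier contrast between K\"ahler and non-K\"ahler targets in value distribution theory was found by Noguchi and Winkelmann [NW11].

Theorems \ref{The:main}, \ref{The:linear} and \ref{The:threshold}(1) are proved under a weaker hypothesis than balanced hyperbolicity (Definition \ref{Def:Hp}), and the last two have versions in every bidegree $(p,p)$. We do not settle the following

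\begin{Question} Is every balanced hyperbolic manifold in the class $\mathcal C$ $(n-1)$-Brody hyperbolic?
\end{Question}

By Theorem \ref{The:main}, a counterexample would have a core of dimension at least $3$, only virtually solvable linear representations, and a Zariski dense entire curve. It would therefore disprove Campana's conjecture that only special manifolds contain such curves.

\section{Bounded potentials and amenable groups}\label{section:amenable}

In this section we isolate the property of balanced hyperbolic metrics that we use, and we transfer it to other manifolds.

\subsection{The property $(H_p)$}

\begin{Def}\label{Def:Hp} Let $1\leq p\leq n$. We say that $X$ has {\bf property $(H_p)$} if there are a real $C^\infty$ $(2p-1)$-form $\Gamma$ on $\widetilde X$ and a constant $K>0$ such that

\vspace{1ex}

$\bullet$ $|\Gamma(v_1,\dots,v_{2p-1})|\leq K\,|v_1|_{\widetilde\omega}\cdots|v_{2p-1}|_{\widetilde\omega}$ for all real tangent vectors $v_j$;

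$\bullet$ $d\Gamma\geq\widetilde\omega_p$ on every complex $p$-dimensional subspace of every tangent space.
\end{Def}

As $X$ is compact, the property does not depend on $\omega$. Balanced hyperbolic manifolds have property $(H_{n-1})$. Since only the $(p,p)$-component of $d\Gamma$ matters, so do the strongly Gauduchon and the Gauduchon hyperbolic manifolds of [Ma24] and [Mar23]. Likewise, the weakly $p$-K\"ahler hyperbolic manifolds of [Ma24] have property $(H_p)$.

\subsection{Descent of the potential}

In this subsection $X$ has property $(H_p)$, $Y$ is a connected complex manifold of dimension $m\geq p$, and $h:Y\to X$ is a non-degenerate holomorphic map such that {\bf $h_\star\pi_1(Y)$ is amenable}. If $m>p$, we assume that $Y$ carries a K\"ahler form $\kappa$. If $m=p$, the factor $\kappa^{m-p}$ below means $1$.

\begin{Lem}\label{Lem:descent} There is a real $(2p-1)$-form $\gamma$ on $Y$ with measurable coefficients such that
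\begin{equation}\label{eqn:descent1}|\gamma(v_1,\dots,v_{2p-1})|\leq K\,|v_1|_{h^\star\omega}\cdots|v_{2p-1}|_{h^\star\omega}\end{equation}
almost everywhere and, for every $C^\infty$ function $\varphi\geq0$ with compact support,
\begin{equation}\label{eqn:descent2}\int_Y\varphi\,h^\star\omega_p\wedge\kappa^{m-p}\leq-\int_Yd\varphi\wedge\gamma\wedge\kappa^{m-p}.\end{equation}
\end{Lem}

\noindent{\it Proof.} Let $\widehat Y\to Y$ be the Galois cover defined by $\ker h_\star$. Its group $A\simeq h_\star\pi_1(Y)$ is amenable, and $h$ lifts to $\widehat h:\widehat Y\to\widetilde X$. Let $\mathcal K$ be the set of forms on $\widehat Y$ that satisfy (\ref{eqn:descent1}) and (\ref{eqn:descent2}) for the lifts of $h^\star\omega$ and $\kappa$.

The form $\widehat h^\star\Gamma$ lies in $\mathcal K$. Indeed, (\ref{eqn:descent1}) is clear. The form $\widehat h^\star(d\Gamma-\widetilde\omega_p)$ is non-negative on complex $p$-planes, so its product with the strongly positive form $\kappa^{m-p}$ is non-negative. Since $\kappa^{m-p}$ is closed, Stokes's theorem gives (\ref{eqn:descent2}).

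The set $\mathcal K$ is convex. Its elements are locally uniformly bounded, and both conditions pass to weak limits, so it is compact for the weak topology of currents. The group $A$ acts on $\mathcal K$ by continuous affine maps. By the fixed point property of amenable groups [Day61], some element of $\mathcal K$ is $A$-invariant. It descends to a form $\gamma$ on $Y$ satisfying (\ref{eqn:descent1}). Inequality (\ref{eqn:descent2}) holds for functions supported in evenly covered open sets, hence for all $\varphi$ by a partition of unity. \hfill$\qed$

\begin{Prop}\label{Prop:gap} In the above setting:

\vspace{1ex}

$(1)$\, $Y$ is {\bf not compact}.

\vspace{1ex}

$(2)$\, If $m=p$, every compactly supported Lipschitz function $\chi:Y\to\R$ satisfies
\begin{equation}\label{eqn:gap}\int_Y\chi^2\,h^\star\omega_p\leq4K^2\int_Yd\chi\wedge d^c\chi\wedge h^\star\omega_{p-1}.\end{equation}
\end{Prop}

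\noindent{\it Proof.} (1) If $Y$ were compact, we could take $\varphi=1$ in (\ref{eqn:descent2}). The right side would vanish, while the left side is positive because $h$ is non-degenerate.

(2) By regularisation we may assume that $\chi$ is smooth. Outside a proper analytic subset, $g=h^\star\omega$ is a metric with volume form $dV_g=h^\star\omega_p$, and $|d\chi|_g^2\,dV_g=d\chi\wedge d^c\chi\wedge h^\star\omega_{p-1}$. Evaluating on an orthonormal frame whose first vector is parallel to the gradient of $\chi$, we get $|d\chi\wedge\gamma|\leq K|d\chi|_g\,dV_g$ from (\ref{eqn:descent1}). Thus (\ref{eqn:descent2}) with $\varphi=\chi^2$ gives
$$\int_Y\chi^2\,dV_g\leq2K\int_Y|\chi|\,|d\chi|_g\,dV_g,$$
and the Cauchy--Schwarz inequality gives (\ref{eqn:gap}). \hfill$\qed$

\section{Hyperbolicity without growth conditions}\label{section:classC}

\subsection{Special manifolds and their fundamental groups}\label{subsection:inputs}

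We use the following standard facts about a manifold $X$ in the class $\mathcal C$. Every irreducible analytic subset $W\subset X$ admits a modification $Y\to W$ with $Y$ a compact K\"ahler manifold ([Fuj78], [Var89]); we call $Y$ a {\it K\"ahler model} of $W$. Modifications between manifolds preserve $\pi_1$. A Zariski dense entire curve lifts to a Zariski dense entire curve in any modification and in any connected finite \'etale cover.

A compact K\"ahler manifold $Y$ is {\bf special} if, for every $k\geq1$, no line bundle of Iitaka dimension $k$ has a non-zero morphism to $\Omega^k_Y$. This is a bimeromorphic property. We now state the three results that we take from the literature.

\begin{The}\label{The:Campana} {\rm([Cam04, Theorem 3.3, \S5, Theorem 8.2 and Corollary 8.11])} Let $Y$ be a compact K\"ahler manifold of dimension $m$.

$(1)$\, If there is a non-degenerate meromorphic map from $\C^m$ to $Y$, then $Y$ is special.

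$(2)$\, There is a meromorphic fibration of $Y$ over a base $C(Y)$, called the {\bf core}, whose very general fibre is special. The dimension of $C(Y)$ is a bimeromorphic invariant of $Y$, and it equals $m$ only if $Y$ is of general type.
\end{The}

\begin{The}\label{The:abelianity} {\rm([CC14, Theorem 1.1] in dimension $\leq3$, [OAI26, Theorem 1.1] in general)} The fundamental group of a special compact K\"ahler manifold is virtually abelian.
\end{The}

\begin{The}\label{The:Yamanoi} $(1)$ {\rm([Yam10])} If a projective manifold $S$ contains a Zariski dense entire curve, every representation $\pi_1(S)\to GL_N(\C)$ has virtually abelian image.

$(2)$ {\rm([CCE15, Th\'eor\`eme 1])} Let $Y$ be a compact K\"ahler manifold and let $\rho$ be a representation of $\pi_1(Y)$ whose image is torsion-free and Zariski dense in a complex semi-simple linear group. Then there are a smooth modification $Y'\to Y$ and a surjective holomorphic map $Y'\to S$ onto a projective manifold such that $\rho$ factors through $\pi_1(Y')\to\pi_1(S)$.
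\end{The}

\subsection{Case of linear fundamental groups}

\begin{Lem}\label{Lem:curve} For every holomorphic map $f:\C^k\to X$, there is a holomorphic map $g:\C\to X$ whose image has the same Zariski closure as that of $f$. This closure is irreducible.
\end{Lem}

\noindent{\it Proof.} Let $(q_j)_{j\geq1}$ be a dense sequence in $\C^k$. By interpolation there is an entire map $\phi:\C\to\C^k$ with $\phi(j)=q_j$ for all $j$. The image of $g=f\circ\phi$ is dense in that of $f$. Irreducibility follows from the identity principle. \hfill$\qed$

\begin{Lem}\label{Lem:solvable} If a compact K\"ahler manifold $Y$ contains a Zariski dense entire curve, every representation $\pi_1(Y)\to GL_N(\C)$ has virtually solvable image.
\end{Lem}

\noindent{\it Proof.} Suppose not. After replacing $Y$ by a finite \'etale cover, we may assume that the Zariski closure of the image is connected. It is not solvable. Dividing by its radical, we get a representation $\rho$ with Zariski dense image in a non-trivial connected semi-simple group $G$. By Selberg's lemma, a further finite \'etale cover makes the image torsion-free, and it remains Zariski dense in $G$.

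Let $Y'\to S$ be given by Theorem \ref{The:Yamanoi}(2). The entire curve lifts to $Y'$, and its image in $S$ is Zariski dense. By Theorem \ref{The:Yamanoi}(1), the image of $\rho$ is virtually abelian. Hence $G$ is abelian, a contradiction. \hfill$\qed$

\vspace{1ex}

For $p=n-1$, the next statement is the bound in Theorem \ref{The:linear}. Its optimality is shown in \S\ref{subsection:examples}.

\begin{The}\label{The:linear-p} Let $X$ be a manifold in the class $\mathcal C$ with property $(H_p)$ and with $\pi_1(X)$ linear over $\C$. Then the Zariski closure of the image of any holomorphic map $\C^k\to X$ has dimension at most $p-1$. In particular, $X$ receives no non-degenerate holomorphic map from $\C^p$.
\end{The}

\noindent{\it Proof.} Let $W$ be this closure, suppose that $\dim W\geq p$, and let $h:Y\to W\subset X$ be a K\"ahler model. By Lemma \ref{Lem:curve}, $Y$ contains a Zariski dense entire curve. The group $h_\star\pi_1(Y)\subset\pi_1(X)$ is the image of a linear representation of $\pi_1(Y)$. By Lemma \ref{Lem:solvable} it is virtually solvable, hence amenable. Since $Y$ is compact, this contradicts Proposition \ref{Prop:gap}(1). \hfill$\qed$

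\subsection{Case of arbitrary fundamental groups}

The following proposition is the step that handles hypothesis (B).

\begin{Prop}\label{Prop:fibration} Let $X$ have property $(H_{n-1})$ and let $\mu:X'\to X$ be a modification with $X'$ K\"ahler. Let $c:X'\to C$ be a surjective holomorphic map with connected fibres onto a compact complex manifold. Suppose that the smooth fibres of $c$ have amenable fundamental group. Then $\dim C\geq2$. If $\dim C=2$, then $X$ contains {\bf no Zariski dense entire curve}.
\end{Prop}

\noindent{\it Proof.} Let $C^0\subset C$ be the Zariski open set of regular values of $c$, and let $F$ be a general fibre. The map $\mu_{|F}$ is non-degenerate, so $\dim F<n-1$ by Proposition \ref{Prop:gap}(1). Thus $\dim C\geq2$.

Suppose that $\dim C=2$ and that $g:\C\to X'$ is a Zariski dense entire curve. Then $\lambda:=c\circ g$ is Zariski dense in $C$, so $U:=\lambda^{-1}(C^0)$ is the complement of a closed discrete subset of $\C$.

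\vspace{1ex}

$\bullet$ {\it The family of fibres along $g$.} The set
$$Y^0:=\{(z,x)\in U\times X'\mid\lambda(z)=c(x)\}$$
is a connected manifold of dimension $n-1$, and $Y^0\to U$ is a $C^\infty$ fibre bundle with fibre $F$. The closure of $Y^0$ in $\C\times X'$ is an irreducible component of the analytic set $\{\lambda(z)=c(x)\}$. Its singularities lie over the discrete set $\C\setminus U$. Resolving them near each of the corresponding compact fibres, we obtain a connected manifold $Y$ that contains $Y^0$ as a dense Zariski open subset. It comes with a proper holomorphic map $q:Y\to\C$ and a holomorphic map $h:Y\to X$, given on $Y^0$ by $q(z,x)=z$ and $h(z,x)=\mu(x)$.

Choose $z\in U$ such that $\lambda'(z)\neq0$ and $\mu$ is a local isomorphism at $g(z)$. Then $h$ is an immersion at $(z,g(z))$. So $h$ is non-degenerate.

\vspace{1ex}

$\bullet$ {\it The group $\pi_1(Y)$ is amenable.} The section $z\mapsto(z,g(z))$ of $Y^0\to U$ is defined on all of $\C$ as a map into the closure of $Y^0$. Since the resolution is proper and the source is a smooth curve, it lifts to a holomorphic section $s:\C\to Y$ of $q$. By the homotopy sequence of $Y^0\to U$, the group $\pi_1(Y^0)$ is generated by the image of $\pi_1(F)$ and by $s_\star\pi_1(U)$. It surjects onto $\pi_1(Y)$, because $Y\setminus Y^0$ is a proper analytic subset. The subgroup $s_\star\pi_1(U)$ maps trivially to $\pi_1(Y)$, since $s$ extends over the simply connected $\C$. Hence $\pi_1(Y)$ is a quotient of $\pi_1(F)$.

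\vspace{1ex}

$\bullet$ {\it The volume of $Y$ vanishes.} Choose a K\"ahler form $\kappa\geq\mu^\star\omega$ on $X'$. As $\kappa$ is closed, all the fibres over $C^0$ have the same volume $v=\int_F\kappa_{n-2}$. For $R>1$, let $\chi_R:\C\to[0,1]$ be equal to $1$ for $|z|\leq R$, to $2-\log|z|/\log R$ for $R\leq|z|\leq R^2$, and to $0$ for $|z|\geq R^2$. Since $q$ is proper, we can apply (\ref{eqn:gap}) to $\chi_R\circ q$. Integrating along the fibres of $Y^0\to U$, we get
\begin{eqnarray*}\int_{q^{-1}(\{|z|\leq R\})}h^\star\omega_{n-1}&\leq&4K^2\int_U\bigg(\int_{c^{-1}(\lambda(z))}\mu^\star\omega_{n-2}\bigg)\,d\chi_R\wedge d^c\chi_R\\
&\leq&4K^2v\int_\C d\chi_R\wedge d^c\chi_R\;=\;\frac{8\pi K^2v}{\log R}.\end{eqnarray*}
Letting $R\to+\infty$ gives $h^\star\omega_{n-1}=0$ on $Y$. This contradicts the non-degeneracy of $h$. \hfill$\qed$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:main}.} We only use that $X$ is in the class $\mathcal C$ and has property $(H_{n-1})$.

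(1) Let $f:\C^{n-1}\to X$ be non-degenerate, and let $W$ be the Zariski closure of its image. If $W\neq X$, then $W$ is an irreducible hypersurface. Let $h:Y\to W$ be a K\"ahler model. Then $h^{-1}\circ f$ is a non-degenerate meromorphic map from $\C^{n-1}$ to the $(n-1)$-dimensional manifold $Y$. By Theorem \ref{The:Campana}(1), $Y$ is special. By Theorem \ref{The:abelianity}, $\pi_1(Y)$ is virtually abelian, hence amenable. This contradicts Proposition \ref{Prop:gap}(1).

(2) Under (A), Lemma \ref{Lem:solvable} applied to a K\"ahler model of $X$ shows that $X$ has no Zariski dense entire curve.

Under (B), choose a K\"ahler model $X'$ of $X$ on which the core is a holomorphic map $c:X'\to C$ with $C$ smooth. Its very general fibre is special, and all its smooth fibres are diffeomorphic. By Theorem \ref{The:abelianity} they have virtually abelian fundamental group. Proposition \ref{Prop:fibration} shows that $\dim C=2$ and that $X$ has no Zariski dense entire curve.

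In both cases, a non-degenerate map $\C^{n-1}\to X$ would produce a Zariski dense entire curve, by (1) and Lemma \ref{Lem:curve}. So there is no such map. \hfill$\qed$

\vspace{1ex}

Corollary \ref{Cor:threefolds} follows, since a threefold that is not of general type satisfies (B) by Theorem \ref{The:Campana}(2).

\subsection{Examples}\label{subsection:examples}

We use, here and in \S\ref{subsection:twistor}, that $\widetilde d$(bounded) forms on compact manifolds are stable under sums, pull-backs, products with closed forms and addition of exact forms.

\vspace{1ex}

(I)\, Let $S$ be a compact quotient of the unit ball of $\C^2$ by a torsion-free lattice. Then $S\times\Proj^{n-2}$ is balanced hyperbolic by [MP22, Proposition 2.19], and its fundamental group is linear. For $n\geq3$, each fibre $\{x\}\times\Proj^{n-2}$ contains a Zariski dense entire curve. So the bound in Theorem \ref{The:linear} is attained.

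\vspace{1ex}

(II)\, Let $S$ be {\it any} projective surface with non-amenable fundamental group, and let $L$ be very ample on $S$. Let $X\subset S\times S$ be a smooth divisor in $|L\boxtimes L|$, and let $\alpha_1,\alpha_2$ be the two pull-backs to $S\times S$ of a K\"ahler form in $c_1(L)$. Non-amenability makes the volume form of $S$ $\widetilde d$(bounded) (see [Sik01] and [BK08, \S3]), so $\alpha_1^2$ and $\alpha_2^2$ are $\widetilde d$(bounded).

The form $\xi=\alpha_1\wedge\alpha_2-\alpha_1^2-\alpha_2^2$ satisfies $\xi\wedge(\alpha_1+\alpha_2)=0$. By the Lefschetz theorem, $H^2(S\times S,\R)\to H^2(X,\R)$ is onto, so $\xi_{|X}$ is exact by Poincar\'e duality. Hence $(\alpha_1+\alpha_2)^2$ is cohomologous on $X$ to $3(\alpha_1^2+\alpha_2^2)$, and $X$ is balanced hyperbolic. Since $\pi_1(X)\simeq\pi_1(S)\times\pi_1(S)$, hypothesis (A) holds for $X$ as soon as it holds for $S$. No hyperbolicity of $S$ is required.

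\section{The optimal growth condition}\label{section:growth}

In this section $X$ is no longer assumed to be in the class $\mathcal C$.

\subsection{The lower bound}

For $p=n-1$, the following is Theorem \ref{The:threshold}(1).

\begin{Prop}\label{Prop:hardy} If $X$ has property $(H_p)$, every non-degenerate holomorphic map $f:\C^p\to X$ satisfies (\ref{eqn:hardy}).
\end{Prop}

\noindent{\it Proof.} The function $E_f$ is continuous. It is positive, because the degeneracy locus of $f$ contains no sphere. For a radial function $\chi(z)=\chi_0(|z|)$, Fubini's theorem gives
$$\int_{\C^p}d\chi\wedge d^c\chi\wedge f^\star\omega_{p-1}=\int_0^{+\infty}\chi_0'(t)^2\,\frac{E_f(t)}{2t}\,dt.$$
Fix $r<R$ and put $I=\int_r^Rt\,dt/E_f(t)$. Take $\chi_0=1$ on $[0,r]$, $\chi_0'(t)=-t/(I\,E_f(t))$ on $(r,R)$, and $\chi_0=0$ on $[R,+\infty)$. The integral above is then $1/(2I)$, so (\ref{eqn:gap}) gives $V_f(r)\leq2K^2/I$. Now let $R\to+\infty$. \hfill$\qed$

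\vspace{1ex}

The substitution $t=e^s$ in (\ref{eqn:hardy}) proves the implication ``$\Longrightarrow$'' of Theorem \ref{The:threshold}(2).

To recover [MP22, Theorem 2.8], assume (i) and put $J(r)=\int_r^{+\infty}dt/V_f(t)$ and $a=2K^2C_1$. By (\ref{eqn:hardy}), $J(r)\leq a/V_f(r)=-aJ'(r)$ for large $r$. Hence $1/V_f(r+1)\leq J(r)=O(e^{-r/a})$, and (ii) fails for $C>a$.

\subsection{Fatou--Bieberbach maps of prescribed growth}

Let $\beta$ be the Euclidean K\"ahler form, and let $\omega_{FS}$ be the Fubini--Study form, normalised so that lines have area $1$. We regard $\C^k$ as an open subset of $\Proj^k$. Infinite compositions of shears are a classical source of Fatou--Bieberbach maps (see [RR88], and [For04] for sequences of H\'enon maps). What we need is precise control of their growth.

\begin{Prop}\label{Prop:FB} Let $\psi:[0,+\infty)\to[1,+\infty)$ be non-decreasing with $\int_0^{+\infty}ds/\psi(s)<+\infty$. There is an {\bf injective} holomorphic map $\Phi:\C^2\to\C^2$ whose image is {\bf not dense} and such that
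\begin{equation}\label{eqn:FB}\int_{B_r}\beta\wedge\Phi^\star\omega_{FS}\leq32\pi\,r^2\,\psi(\log r),\qquad r\geq1.\end{equation}
\end{Prop}

\noindent{\it Proof.} For $j\geq1$ put $a_j=\inf\{s\geq0\mid\psi(s)\geq2^j\}$. This sequence is non-decreasing and tends to $+\infty$. As $a_j$ is the measure of $\{\psi<2^j\}$,
$$\sum_{j\geq1}2^{-j}a_j=\int_0^{+\infty}\sum_{2^j>\psi(s)}2^{-j}\,ds\leq2\int_0^{+\infty}\frac{ds}{\psi(s)}<+\infty.$$
The numbers $R_j:=2^{j+6}e^{a_j}$ therefore satisfy
\begin{equation}\label{eqn:Rj}R_{j+1}\geq2R_j,\qquad\sum_{j\geq1}2^{-j}\log R_j<+\infty.\end{equation}
Define automorphisms of $\C^2$ by
$$\sigma_j(x,y)=(x,\;y-x^2/R_j)\ \mbox{ for $j$ odd},\qquad\sigma_j(x,y)=(x-y^2/R_j,\;y)\ \mbox{ for $j$ even}.$$
Put $\Phi_0=\Id$ and $\Phi_j=\sigma_1\circ\dots\circ\sigma_j$. The polynomial map $\Phi_j$ has degree at most $2^j$.

\vspace{1ex}

$\bullet$ {\it Convergence.} Fix $j\geq0$ and put $\varrho=\varrho_j:=R_{j+1}/128=2^je^{a_{j+1}}$. Then $\sum_{l>j}1/R_l\leq1/(64\varrho)$. For $k>j$, let $\Theta_{j,k}=\sigma_{j+1}\circ\dots\circ\sigma_k$. On $B_{4\varrho}$ we have
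$$|\sigma_l(z)-z|\leq16\varrho^2/R_l,\qquad\|d\sigma_l-\Id\|\leq8\varrho/R_l.$$
Summed over $l>j$, these bounds are at most $\varrho/4$ and $1/8$ respectively. So, for $z\in B_{2\varrho}$, all the intermediate points in the computation of $\Theta_{j,k}(z)$ stay in $B_{3\varrho}$, and $\|d_z\Theta_{j,k}-\Id\|\leq e^{1/8}-1<1/2$. For $z\in B_\varrho$ this gives
$$|\Theta_{j,k+1}(z)-\Theta_{j,k}(z)|\leq\tfrac32\,|\sigma_{k+1}(z)-z|\leq\tfrac32\,\varrho^2/R_{k+1}.$$
Hence $\Theta_{j,k}$ converges uniformly on $B_{\varrho_j}$, as $k\to+\infty$, to a holomorphic map $\Theta_j$ with $\Theta_j(0)=0$ and $\|d\Theta_j-\Id\|\leq1/2$. Since the ball is convex, $\Theta_j$ is injective. Moreover
\begin{equation}\label{eqn:Theta}|\Theta_j(z)|\leq2|z|\quad\mbox{and}\quad\beta\leq4\,\Theta_j^\star\beta\qquad\mbox{on }B_{\varrho_j}.\end{equation}
As $\varrho_j\to+\infty$, the maps $\Phi_k=\Phi_j\circ\Theta_{j,k}$ converge locally uniformly on $\C^2$ to a map $\Phi$. It equals $\Phi_j\circ\Theta_j$ on $B_{\varrho_j}$ for every $j$, so it is injective.

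\vspace{1ex}

$\bullet$ {\it The image omits an open set.} If $w=\Phi(z)$, then $\Phi_j^{-1}(w)=\Theta_j(z)$ for large $j$. So the sequence $(\Phi_j^{-1}(w))_j$ is bounded, by (\ref{eqn:Theta}).

On the other hand, for any $w=(u_1,u_0)\in\C^2$, the two coordinates of $\Phi_j^{-1}(w)$ are $u_j$ and $u_{j+1}$, in some order, where
$$u_{j+1}=u_{j-1}+u_j^2/R_j,\qquad j\geq1.$$
By (\ref{eqn:Rj}) we can define real numbers $L_j$ by $\log L_j=\sum_{k\geq0}2^{-k-1}\log(2R_{j+k})$. They satisfy $L_j\geq2R_j$ and $L_j^2=2R_jL_{j+1}$. If $|u_j|\geq\max(L_j,|u_{j-1}|)$, then
$$|u_{j+1}|\geq\frac{|u_j|^2}{R_j}-|u_j|\geq\frac{|u_j|^2}{2R_j}\geq\max(L_{j+1},|u_j|).$$
By induction, $|u_j|\geq L_j\to+\infty$ whenever $|u_1|>\max(L_1,|u_0|)$. The non-empty open set of such points $w$ is therefore disjoint from $\Phi(\C^2)$.

\vspace{1ex}

$\bullet$ {\it Growth.} Given $r\geq1$, let $j\geq0$ be the least integer with $\log r\leq a_{j+1}$. Then $r\leq\varrho_j$. Also $2^j\leq\psi(\log r)$, because either $j=0$ or $\log r>a_j$. By (\ref{eqn:Theta}) and the injectivity of $\Theta_j$,
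$$\int_{B_r}\beta\wedge\Phi^\star\omega_{FS}\leq4\int_{B_r}\Theta_j^\star\big(\beta\wedge\Phi_j^\star\omega_{FS}\big)\leq4\int_{B_{2r}}\beta\wedge\Phi_j^\star\omega_{FS}.$$
The integral of $\Phi_j^\star\omega_{FS}$ over any complex line is at most $\deg\Phi_j\leq2^j$. Slicing by lines parallel to the two axes, we bound the last integral by $2\cdot\pi(2r)^2\cdot2^j$. This proves (\ref{eqn:FB}). \hfill$\qed$

\begin{Rem}\label{Rem:intrinsic}{\rm The form $\omega_{FS}^2$ is exact on the complement of a point of $\Proj^2$. Choosing this point outside the closure of $\Phi(\C^2)$, we see that $\Phi^\star\omega_{FS}$ is a K\"ahler metric on $\C^2$ whose volume form has a bounded $d$-potential. So the existence of such a potential on $\C^{n-1}$, which is the starting point of the proof in [MP22], is not contradictory by itself.}
\end{Rem}

\subsection{Examples realising the threshold}\label{subsection:twistor}

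Identify $\C^4$ with the right quaternionic vector space $\mathbb H^2$ by $\zeta\mapsto(\zeta_0+{\bf j}\zeta_1,\ \zeta_2+{\bf j}\zeta_3)$. The group $G=Sp(1,1)$ acts holomorphically on
$$D:=\{[\zeta]\in\Proj^3\mid|\zeta_0|^2+|\zeta_1|^2>|\zeta_2|^2+|\zeta_3|^2\}.$$
The natural map $\Proj^3\to\mathbb{H}\Proj^1$ makes $D$ a $G$-equivariant bundle of projective lines over the real hyperbolic $4$-space $G/(Sp(1)\times Sp(1))$. The action of $G$ on $D$ is transitive, with compact isotropy groups.

Let $\Lambda\subset G$ be a torsion-free co-compact lattice [Bor63]. Then $Z:=\Lambda\backslash D$ is a compact complex threefold. It is a $\Proj^1$-bundle over a compact hyperbolic $4$-manifold $M$, namely the twistor space of $M$. We put
$$X_n:=Z\times\Proj^{n-3},\qquad n\geq3.$$

\begin{Lem}\label{Lem:twistor} The manifold $X_n$ is {\bf balanced hyperbolic}.
\end{Lem}

\noindent{\it Proof.} Let $\omega_Z$ be induced by a $G$-invariant Hermitian metric on $D$. It is well known that $Z$ is balanced (cf. [Mic82]), and this can be checked directly. The Hodge dual of $d\omega_Z^2$ lifts to a $G$-invariant $1$-form on $D$. The element $\operatorname{diag}(i,-i,1,1)$ of $G$ fixes $[1:0:0:0]$ and acts on the holomorphic tangent space there with eigenvalues $-1,-i,-i$. It thus fixes no non-zero covector, and $d\omega_Z^2=0$.

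The class $c_1(Z)$ has degree $4$ on the fibres of $Z\to M$. By the Leray--Hirsch theorem,
$$H^4(Z,\R)=H^4(M,\R)\oplus c_1(Z)\cdot H^2(M,\R),\qquad H^6(Z,\R)=c_1(Z)\cdot H^4(M,\R).$$
Since $M$ is compact and negatively curved, every closed form of degree at least $2$ on $M$ is $\widetilde d$(bounded) [Gro91, 0.1.B]. Hence $\omega_Z^2$ and $\omega_Z^3$ are $\widetilde d$(bounded). For the product metric $\omega=\omega_Z+\omega_{FS}$ on $X_n$, the form $\omega^{n-1}$ is a linear combination of $\omega_Z^2\wedge\omega_{FS}^{n-3}$ and, if $n\geq4$, of $\omega_Z^3\wedge\omega_{FS}^{n-4}$. So it is $\widetilde d$(bounded). \hfill$\qed$

\vspace{2ex}

\noindent{\it End of proof of Theorem \ref{The:threshold}.} It remains to prove ``$\Longleftarrow$'' in (2). Let $\Phi$ be given by Proposition \ref{Prop:FB}, and let $N\neq\Proj^2$ be the closure of its image in $\Proj^2$. Choose homogeneous coordinates $[w_0:w_1:w_2]$ on $\Proj^2$ such that $[0:0:1]\notin N$. Then $|w_2|^2/(|w_0|^2+|w_1|^2)$ is bounded on $N$. For small $\delta>0$, the linear embedding
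$$\iota[w_0:w_1:w_2]=[w_0:w_1:\delta w_2:0]$$
therefore maps $N$ onto a compact subset of $D$. Let $\pi:D\to Z$ be the projection, put $m=n-3$, and define
$$f:\C^2\times\C^m\longrightarrow X_n,\qquad f(z',z'')=\big(\pi\circ\iota\circ\Phi(z'),\ [1:z'']\big).$$
This is a holomorphic immersion. Let $\alpha_1$ be the pull-back of $\Phi^\star\omega_{FS}$ from the first factor, and $\alpha_2$ that of $\omega_{FS}$ from the second. Below, $C$ denotes constants independent of $r$. Since $\iota(N)$ is compact in $D$, we have $f^\star\omega\leq C(\alpha_1+\alpha_2)$. Since $\Phi$ is injective, $\int_{\C^2}\alpha_1^2\leq1$. Also $\int_{\C^m}\alpha_2^m=1$, so $V_f$ is bounded.

For every positive $(n-2,n-2)$-form $\Omega$ on $\C^{n-1}$, the restriction of $d^c\tau\wedge\Omega$ to $S_r$ is a non-negative measure. As $\alpha_1+\alpha_2$ is closed and $dd^c\tau=4\beta$, Stokes's theorem gives
$$E_f(r)\leq C\int_{S_r}d^c\tau\wedge(\alpha_1+\alpha_2)^{m+1}=4C\int_{B_r}\beta\wedge(\alpha_1+\alpha_2)^{m+1}.$$
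Write $\beta=\beta'+\beta''$ and $B_r\subset B_r'\times B_r''$ according to the two factors. For reasons of degree, only two terms survive in the last integrand, and
$$E_f(r)\leq C\int_{B_r'}\beta'\wedge\alpha_1\cdot\int_{\C^m}\alpha_2^m\;+\;C\int_{\C^2}\alpha_1^2\cdot\int_{B_r''}\beta''\wedge\alpha_2^{m-1},$$
the second term being absent if $m=0$. The first term is $O(r^2\psi(\log r))$ by (\ref{eqn:FB}). Every affine hyperplane of $\C^m$ has $\alpha_2^{m-1}$-volume $1$, so slicing by hyperplanes parallel to the coordinate ones gives $\int_{B_r''}\beta''\wedge\alpha_2^{m-1}\leq m\pi r^2$. Since $\psi\geq1$, we conclude that $E_f(r)=O(r^2\psi(\log r))$. \hfill$\qed$

\vspace{1ex}

The group $\pi_1(X_n)=\Lambda$ is linear and is not virtually solvable. So these examples also show that the class $\mathcal C$ hypothesis cannot be removed from Theorems \ref{The:main} and \ref{The:linear}, even for maps of finite volume.

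\vspace{3ex}

\noindent{\bf References.}

\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[BDET24]\, F. Bei, S. Diverio, P. Eyssidieux, S. Trapani --- {\it Weakly K\"ahler Hyperbolic Manifolds and the Green--Griffiths--Lang Conjecture} --- J. reine angew. Math. {\bf 807} (2024); arXiv:2204.04096.

[BDT25]\, F. Bei, S. Diverio, S. Trapani --- {\it Geometric Effects of Hyperbolic Cohomology Classes on K\"ahler Manifolds} (with an appendix by B. Claudon) --- arXiv:2506.09907.

[BK08]\, M. Brunnbauer, D. Kotschick --- {\it On Hyperbolic Cohomology Classes} --- arXiv:0808.1482.

[Bor63]\, A. Borel --- {\it Compact Clifford--Klein Forms of Symmetric Spaces} --- Topology {\bf 2} (1963), 111--122.

[Cam04]\, F. Campana --- {\it Orbifolds, Special Varieties and Classification Theory} --- Ann. Inst. Fourier {\bf 54} (2004), 499--630.

[CC14]\, F. Campana, B. Claudon --- {\it Abelianity Conjecture for Special Compact K\"ahler 3-Folds} --- Proc. Edinb. Math. Soc. {\bf 57} (2014), 55--78.

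[CCE15]\, F. Campana, B. Claudon, P. Eyssidieux --- {\it Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de Shafarevich lin\'eaire} --- Compos. Math. {\bf 151} (2015), 351--376.

[Day61]\, M. M. Day --- {\it Fixed-Point Theorems for Compact Convex Sets} --- Illinois J. Math. {\bf 5} (1961), 585--590.

[For04]\, J. E. Forn\ae ss --- {\it Short $\C^k$} --- Adv. Stud. Pure Math. {\bf 42} (2004), 95--108.

[Fuj78]\, A. Fujiki --- {\it Closedness of the Douady Spaces of Compact K\"ahler Spaces} --- Publ. RIMS {\bf 14} (1978), 1--52.

[Gro91]\, M. Gromov --- {\it K\"ahler Hyperbolicity and $L^2$-Hodge Theory} --- J. Diff. Geom. {\bf 33} (1991), 263--292.

[Khe26]\, A. Khelifati --- {\it Calabi--Yau Hyperbolicity} --- arXiv:2610.37996.

[KP23]\, H. Kasuya, D. Popovici --- {\it Partially Hyperbolic Compact Complex Manifolds} --- arXiv:2304.01697.

[Ma24]\, Y. Ma --- {\it Strongly Gauduchon Hyperbolicity and Two Other Types of Hyperbolicity} --- arXiv:2404.08830.

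[Mar23]\, S. Marouani --- {\it SKT Hyperbolic and Gauduchon Hyperbolic Compact Complex Manifolds} --- arXiv preprint (2023).

[Mar26]\, S. Marouani --- {\it Hyperbolicity Notions on Complete Non-Compact Complex Manifolds} --- arXiv:2611.15396.

[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261--295.

[MP22]\, S. Marouani, D. Popovici --- {\it Balanced Hyperbolic and Divisorially Hyperbolic Compact Complex Manifolds} --- arXiv:2107.08972.

[NW11]\, J. Noguchi, J. Winkelmann --- {\it Order of Meromorphic Maps and Rationality of the Image Space} --- arXiv:1103.5822.

[OAI26]\, OpenAI --- {\it The Abelianity Conjecture for Special Compact K\"ahler Manifolds} --- preprint, 23 September 2026, github.com/openai/math.

[RR88]\, J.-P. Rosay, W. Rudin --- {\it Holomorphic Maps from $\C^n$ to $\C^n$} --- Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

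[Sik01]\, J.-C. Sikorav --- {\it Growth of a Primitive of a Differential Form} --- Bull. Soc. Math. France {\bf 129} (2001), 159--168.

[SW81]\, N. Sibony, P.-M. Wong --- {\it Some Remarks on the Casorati--Weierstrass Theorem} --- Ann. Polon. Math. {\bf 39} (1981), 165--174.

[Var89]\, J. Varouchas --- {\it K\"ahler Spaces and Proper Open Morphisms} --- Math. Ann. {\bf 283} (1989), 13--52.

[Yam10]\, K. Yamanoi --- {\it On Fundamental Groups of Algebraic Varieties and Value Distribution Theory} --- Ann. Inst. Fourier {\bf 60} (2010), 551--563.

\endgroup

\end{document}
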